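# A winding-number proof that the Gauss map of a free boundary minimal annulus is injective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Yeon showed that a free boundary minimal annulus in the unit ball has injective Gauss map if its boundary curves are embedded. We deduce this from one short winding-number count, used twice: for the tangent semicircles of a boundary curve, and then for the Gauss map. The proof needs no convexity theorem, Jordan curve theorem, gluing or covering spaces. We also give short proofs of the other two principal results of their paper.

## 1. Introduction

Identify the annulus $1\le |z|\le R$ with the cylinder
$$M=[0,\log R]\times(\mathbb R/2\pi\mathbb Z),\qquad z=e^{t+i\theta}.$$
As in [LY], a *free boundary minimal annulus* is a conformal harmonic immersion $F$ of $M$ into the closed unit ball of $\mathbb R^3$ that meets the unit sphere $\mathbb S^2$ orthogonally along $\partial M$. Thus the outward unit conormal along $\partial M$ equals $F$. All maps are smooth up to the boundary. Let $N:M\to\mathbb S^2$ be the unit normal.

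**Theorem A** ([LY, Theorem 4.1]). *Suppose that $F$ is injective on each of the two boundary circles. Then $N:M\to\mathbb S^2$ is an embedding. In particular, after a rotation of $\mathbb R^3$, the stereographic Gauss map $g$ takes values in $\mathbb C$. It maps the open annulus one-to-one onto the doubly connected region bounded by the images of the two boundary circles.*

### Previous proofs

The two direct proofs I know begin with Nitsche's Hopf differential argument [N]. It shows that $N$ is an immersion and that the boundary curves have no inflection points in $\mathbb S^2$. The remaining problem is to pass from these local facts to global injectivity.

* **Lee and Yeon** [LY] prove injectivity on each boundary circle by rotating great circles to a last point of contact, with a case analysis. They then apply the argument principle, taking for granted that $N$ omits a point.

* **Souam** [S, proof of Theorem 2.1] has the simplest earlier proof I know. He quotes the classical theorem, usually attributed to Fenchel [F], that a simple closed locally convex spherical curve is globally convex and lies in an open hemisphere. Convexity gives injectivity of $N$ on each boundary circle. He then selects a disc bounded by each image curve and glues the two discs to $M$. The extended Gauss map is a covering of $\mathbb S^2$, hence a homeomorphism.

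Stronger conclusions are known by longer arguments. Espinar and Marín [EM] obtain injectivity of the Gauss map for embedded minimal annuli orthogonal to two concentric spheres. Parise and Zhu [PZ], and independently Chodosh and Gianocca (see the accounts in [PZ, S]), proved the Fraser–Li conjecture that an embedded free boundary minimal annulus is the critical catenoid. Souam extends this to annuli with embedded boundary curves, using Theorem A as a step.

### What is new

The contribution is the global part of the proof of Theorem A. Nitsche's local step is unchanged.

Souam's proof uses two separate global arguments: the spherical convexity theorem for the boundary, and a gluing and covering construction for the interior. Here a single count (Lemma 1) replaces both. The observation that makes this possible is that **the forward tangent semicircles of a boundary curve sweep out another immersed annulus in $\mathbb S^2$.** Boundary injectivity and interior injectivity then follow from the same lemma.

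The only global theorem behind the count is that the tangent of a simple closed plane curve turns once. Its short proof is recalled below.

The statement of Lemma 1 is not new, since Souam's gluing argument also proves it. Counting poles by boundary turning numbers is a classical idea [M]. So is the use of forward tangent rays to study double tangents [FB]. I have not seen them combined in this way.

Section 5 proves the other two principal results of [LY]: the criterion for meeting a sphere orthogonally, which their Section 3 calls the main result, and the construction from the Liouville equation. Those proofs are much shorter than the originals, but they use classical methods and I claim no priority for them.

## 2. The count

We use two textbook facts about regular closed curves.

**Stability.** In a smooth family of closed curves, the curves sufficiently near an embedded one are embedded [Hi, Chapter 2, §1].

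**Turning tangents** [Ho]. The velocity of a simple closed regular plane curve has winding number $\pm1$ about $0$.

Here is Hopf's proof of the second fact. Let $c:\mathbb R/L\mathbb Z\to\mathbb C$ have unit speed, with $\operatorname{Im}c$ least at $0$. The unit chord
$$u(s,t)=\frac{c(t)-c(s)}{|c(t)-c(s)|}$$
extends continuously to the triangle $0\le s\le t\le L$, with $u(s,s)=c'(s)$ and $u(0,L)=-c'(0)$. Along the side $s=0$ it goes from $\pm1$ to $\mp1$ in the closed upper half-plane, so it turns by $\pm\pi$. It turns by the same amount along $t=L$, because $u(s,L)=-u(0,s)$. Hence it turns by $\pm2\pi$ along the diagonal.

**Lemma 1.** *An immersion $G:[\alpha,\beta]\times S^1\to\mathbb S^2$ that is injective on each boundary circle is injective.*

*Proof.* Fix $a\in\mathbb S^2$. Fibres of an immersion of a compact surface are finite. So, extending $G$ to a slightly longer cylinder and using stability, we may assume that $G^{-1}(a)$ consists of $m$ interior points. We show that $m\le1$.

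Let $g$ be $G$ followed by stereographic projection from $a$, and let $\theta$ be the coordinate on $S^1$. Away from the $m$ poles, $g_\theta$ is continuous and nonzero.

Near a pole, $f=1/g$ is a local diffeomorphism vanishing at the pole. So $f$ has winding number $\varepsilon=\pm1$ on a small positively oriented circle about it. The sign $\varepsilon$ is the same at all poles, because an immersion of a connected surface into the Riemann sphere either preserves orientation everywhere or reverses it everywhere. Since
$$g_\theta=-f_\theta/f^2$$
and $f_\theta\ne0$ at the pole, $g_\theta$ has winding number $-2\varepsilon$ on each small circle.

The winding numbers of $g_\theta$ on the two boundary circles therefore differ by $2m$. On each of these circles, $g_\theta$ is the velocity of a simple closed plane curve, so its winding number is $\pm1$. Hence $2m\le2$. ∎

## 3. Tangent semicircles

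**Lemma 2.** *Let $\gamma:\mathbb R/L\mathbb Z\to\mathbb S^2$ be a simple closed unit-speed curve. Let $n$ be a unit normal field of $\gamma$ in $\mathbb S^2$. If $k=\langle\gamma'',n\rangle$ never vanishes, then $n$ is injective.*

*Proof.* Put
$$\Phi(\tau,s)=\cos\tau\,\gamma(s)+\sin\tau\,\gamma'(s),\qquad 0\le\tau\le\pi .$$
Since $\gamma''=-\gamma+kn$, we have
$$\Phi_s=\Phi_\tau+k\sin\tau\;n .$$
Here $\Phi_\tau$ is a unit vector orthogonal to $n$, so $\Phi$ is an immersion for $0<\tau<\pi$.

The curves $\Phi(0,\cdot)=\gamma$ and $\Phi(\pi,\cdot)=-\gamma$ are embedded. By stability, Lemma 1 applies to $\Phi$ on $\delta\le\tau\le\pi-\delta$ for every small $\delta>0$. Thus the open semicircles
$$H_s=\{\Phi(\tau,s):0<\tau<\pi\}\subset n(s)^\perp$$
are pairwise disjoint.

Suppose that $n(s_1)=n(s_2)$ with $s_1\ne s_2$. Then $H_{s_1}$ and $H_{s_2}$ are disjoint open halves of the great circle $C=\mathbb S^2\cap n(s_1)^\perp$, so they cover all but two points of $C$.

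If $\gamma(s)\notin C$, the endpoints $\pm\gamma(s)$ of $H_s$ lie on opposite sides of $C$. Then $H_s$ must contain one of the two remaining points. By disjointness this happens for at most two values of $s$, and hence by continuity for none. So $\gamma$ lies in $C$, which gives $k(s_1)=0$, a contradiction. ∎

## 4. Proof of Theorem A

**The local step** [N]. Write $\lambda=|F_t|=|F_\theta|$. By minimality and the Codazzi equations, the Hopf function
$$Q=\langle F_{tt},N\rangle-i\langle F_{t\theta},N\rangle$$
is holomorphic in $t+i\theta$. On $\partial M$ we have $F_t=\pm\lambda F$. Differentiating in $\theta$ shows that $F_{t\theta}$ is tangent to the surface there. So $\operatorname{Im}Q=0$ on $\partial M$, and by the maximum principle $Q$ is a real constant. The second fundamental form is therefore
$$\mathrm{II}=Q\,(dt^2-d\theta^2).$$

Because the outward conormal is $F$, the boundary has geodesic curvature $1$ in the surface. Gauss–Bonnet gives $\int_M K\,dA=-\operatorname{length}(\partial M)<0$, so $Q\ne0$. The principal curvatures $\pm Q/\lambda^2$ never vanish, and so $N$ is an immersion.

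**The global step.** Let $\gamma$ be either boundary curve of $F$, parametrized by arclength. Along $\gamma$, the vector $N$ is orthogonal to $\gamma$ and $\gamma'$, and
$$\langle\gamma'',N\rangle=-Q/\lambda^2\ne0.$$
By Lemma 2, $N$ is injective on each boundary circle. By Lemma 1, it is injective on $M$. Since $M$ is compact, $N$ is an embedding.

Its image is a closed annulus bounded by the two curves $N(\partial M)$, so it is not the whole sphere. Rotating an omitted point to the north pole gives the assertions about $g$. ∎

## 5. The other two results of Lee and Yeon

### Meeting a sphere orthogonally

The following statement contains [LY, Proposition 3.3]. That proposition also assumes that the curve is compact and real analytic, and that the principal curvature along it has finitely many zeros. Its proof uses the curvature–torsion test for spherical curves, separates cases according to the torsion, and patches the resulting spheres. One differentiation suffices, without these assumptions. As I recall it, the statement belongs to the classical theory of spherical lines of curvature.

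**Theorem B.** *Let $\gamma$ be a connected regular $C^2$ line of curvature on a surface $\Sigma$ in $\mathbb R^3$, with constant geodesic curvature $c$. Then $\Sigma$ meets a sphere of radius $1/|c|$ (a plane if $c=0$) orthogonally along $\gamma$. For a piecewise regular $C^2$ curve, the same holds with one sphere or plane for each piece.*

*Proof.* Use arclength. Let $N$ be the unit normal of $\Sigma$, and let $\nu$ be the unit conormal with $\langle\gamma'',\nu\rangle=c$. Since $N'$ is parallel to $\gamma'$,
$$\langle\nu',\gamma'\rangle=-c,\qquad \langle\nu',\nu\rangle=0,\qquad \langle\nu',N\rangle=-\langle\nu,N'\rangle=0 .$$
Hence
$$(\nu+c\gamma)'=0 .$$
If $c\ne0$, the point $O=\gamma+\nu/c$ is constant, and $\gamma$ lies on the sphere of radius $1/|c|$ about $O$. If $c=0$, then $\nu$ and $\langle\gamma,\nu\rangle$ are constant, and $\gamma$ lies in a plane. In both cases the normal of the sphere or plane along $\gamma$ is $\pm\nu$, which is tangent to $\Sigma$. For a piecewise regular curve, apply this to each piece. ∎

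### Surfaces from the Liouville equation

Let $R>1$, $0<\epsilon<1$ and $C_0\in\mathbb R$, and write $r=|z|$. Suppose that $v$ solves
$$
\begin{aligned}
\Delta v+2C_0^2e^v&=0 &&\text{for } 1-\epsilon<r<R+\epsilon,\\
v_r&=2e^{-v/2}-2 &&\text{for } r=1,\\
-v_r&=2R^{-2}e^{-v/2}+2R^{-1} &&\text{for } r=R.
\end{aligned}
$$
Let $H$ be the strip of points $\xi=x+iy$ with $\log(1-\epsilon)<y<\log(R+\epsilon)$. Let $H^0=H\cap\{0\le x\le2\pi\}$.

**Theorem C** ([LY, Theorem 5.1]). *There is a minimal immersion $X:H\to\mathbb R^3$ with the following properties.*

1. *Its metric is $\Lambda^2|d\xi|^2$, where $v(e^{-i\xi})=-\log\big(\Lambda^2|e^{-i\xi}|^2\big)$.*
2. *Along each of the lines $y=0$ and $y=\log R$, it meets a unit sphere orthogonally.*
3. *There is a rigid motion $T$ with $X(\xi+2\pi)=TX(\xi)$. In particular, $X(H)=\bigcup_{j\in\mathbb Z}T^jX(H^0)$.*

*Proof.* We use Bonnet's fundamental theorem of surfaces. On a simply connected domain, a metric and a symmetric two-tensor satisfying the Gauss–Codazzi equations are the fundamental forms of an immersion, unique up to a rigid motion. For
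$$\mathrm I=e^{2\omega}|d\xi|^2,\qquad \mathrm{II}=\operatorname{Re}(q\,d\xi^2),$$
these equations say that $q$ is holomorphic and $\Delta\omega=|q|^2e^{-2\omega}$.

Take $q=-C_0$ and $\omega=-\tfrac12v(e^{-i\xi})-y$. Since $r=e^y$, the equations for $v$ become
$$\Delta\omega=C_0^2e^{-2\omega},\qquad \omega_y=-e^{\omega}\ \text{ at } y=0,\qquad \omega_y=e^{\omega}\ \text{ at } y=\log R .$$
Bonnet's theorem gives an immersion $X$. It is minimal because $\mathrm{II}$ is trace-free, and (1) holds with $\Lambda=e^\omega$.

Both forms are diagonal, so horizontal lines are lines of curvature. Their geodesic curvature is $-e^{-\omega}\omega_y$, which equals $1$ at $y=0$ and $-1$ at $y=\log R$. Theorem B gives (2).

Both forms are $2\pi$-periodic in $x$, so the uniqueness in Bonnet's theorem gives (3). ∎

## References

[EM] J. M. Espinar and D. A. Marín, *An overdetermined eigenvalue problem and the Critical Catenoid conjecture*, arXiv:2310.06705.

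[FB] Fr. Fabricius-Bjerre, *On the double tangents of plane closed curves*, Math. Scand. 11 (1962), 113–116.

[F] W. Fenchel, *Über Krümmung und Windung geschlossener Raumkurven*, Math. Ann. 101 (1929), 238–252.

[Hi] M. W. Hirsch, *Differential Topology*, Springer, 1976.

[Ho] H. Hopf, *Über die Drehung der Tangenten und Sehnen ebener Kurven*, Compositio Math. 2 (1935), 50–62.

[LY] J. Lee and E. Yeon, *A new approach to the Fraser-Li conjecture with the Weierstrass representation formula*, Proc. Amer. Math. Soc. 149 (2021); arXiv:2009.09625.

[M] M. Morse, *Topological Methods in the Theory of Functions of a Complex Variable*, Ann. of Math. Studies 15, Princeton University Press, 1947.

[N] J. C. C. Nitsche, *Stationary partitioning of convex bodies*, Arch. Rational Mech. Anal. 89 (1985), 1–19.

[PZ] D. Parise and J. J. Zhu, *Uniqueness of free boundary minimal annuli*, arXiv:2609.17512.

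[S] R. Souam, *Remarks on the critical catenoid and an overdetermined eigenvalue problem in $\mathbb S^2$*, arXiv:2610.06386.
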